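# Exact Dynamical Instantons and Saddle Connections in the Spherical p-Spin Landscape

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the activated jump out of a local minimum of the pure spherical $p$-spin model through one of the typical index-1 saddles that surround it. For every $p\ge3$, and in the whole range of energies and overlaps where these saddles are found, we prove that gradient descent connects the saddle to the reference minimum on one side and to a new nondegenerate minimum on the other. The new minimum is located by an explicit function of one angle. We then show that the two-time correlation function of the instanton has a deterministic limit, uniformly in time, and we determine it in all time sectors. This includes the sector relating the ascent to the descent, for which only an interpolation was available. The proofs replace the random landscape by a deterministic polynomial on a Hilbert space.

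## 1 Introduction

At low temperature, a mean-field glass leaves a local minimum by crossing an extensive barrier. The elementary event, or instanton, follows a gradient line up to an index-1 saddle and another one down to a new minimum [1,2]. Describing it requires knowing which minima the saddle joins. It also requires the correlation between any two times along the path.

Ros, Biroli and Cammarota counted the saddles near a minimum of the spherical $p$-spin model [3], and then studied the dynamics starting from them [4]. They derived mean-field equations, found two stationary solutions, and checked numerically, for $p=3$ and a representative saddle, that the descent reaches these solutions. This left two problems. First, a stationary solution need not be reached: the descent could age, or stop in an intermediate minimum. Second, the two halves of the instanton were computed separately, and their mutual correlation was filled in by an approximate formula.

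Later works have studied transitions conditioned to occur in a finite time [5,6], prescribed paths between stationary points [7], and triplets of stationary points [8]. Exact instantons were recently obtained for quadratic landscapes [9]. Dembo and Subag [10] proved mean-field equations, on bounded time intervals, for the dynamics near one conditioned critical point. To our knowledge, none of these works settles the two problems above.

We solve both here. Section 2 states the results and Section 3 introduces the limiting landscape. Sections 4 and 5 determine the endpoints and the shape of the instanton. Technical steps are given in the Appendices.

## 2 Summary of results

### 2.1 The model and what is known

On the unit sphere of $\mathbb R^N$, let $h(x)=\langle J,x^{\otimes p}\rangle$, where $\sqrt N J$ is a standard Gaussian vector in $\mathrm{Sym}^p\mathbb R^N$. The energy density of [4] is $\epsilon=-h/\sqrt2$. We call $h$ the *depth*, so that minima of the energy are maxima of $h$. Up to a change of time unit, gradient descent reads
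$$\dot x=\nabla h(x)-p\,h(x)\,x .$$
Set $b=p-1$ and $\kappa=\sqrt{pb}$. The threshold depth is $E_{\rm th}=2\kappa/p$. For $E>E_{\rm th}$, define $\chi(E)\in(0,1/\kappa)$ by
$$pE=1/\chi+\kappa^2\chi. \tag{1}$$

Fix unit vectors $s_1,s_2$ with overlap $q\in(0,1)$. As in [4], we use the Kac–Rice ensemble of pairs. That is, $J$ is conditioned on $\nabla h(s_i)=pE_is_i$ for $i=1,2$, and weighted by the absolute determinants of the two spherical Hessians. With $\{i,j\}=\{1,2\}$, define $\chi_i=\chi(E_i)$ and
$$\nu=\frac{1-q^2}{1-q^{2b}},\qquad R=b\nu q^{p-2}<1,\qquad L_i=\frac{pE_i}{\kappa},\qquad z_i=\frac{L_i-RL_j}{1-R^2}.$$
Thus $z_i+Rz_j=L_i$.

Let $a$ be the projection of a configuration on $V=\mathrm{span}(s_1,s_2)$, and put
$$y_i=a\cdot s_i,\qquad \alpha_i=\frac{y_i-qy_j}{1-q^2},\qquad \beta_i=\frac{y_i^b-q^by_j^b}{1-q^{2b}}.$$
The mean of $h$ under the Gaussian conditioning is the homogeneous polynomial $m(a)$ with
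$$\partial m/\partial y_i=\kappa\,(z_i\beta_i+Rz_j\,y_i^{p-2}\alpha_i). \tag{2}$$
Indeed, the cross derivatives in (2) agree. The primitive satisfies the constraints, and it is a combination of the functions $y_i^by_k$, which are covariances of $h$ with constrained quantities.

The annealed complexities of $s_1$, and of $s_2$ given $s_1$, are [3,11,12]
$$\begin{aligned}\Sigma_1&=\tfrac12\log b+\tfrac14L_1^2-\tfrac12E_1^2-I(E_1),\\ \Sigma_2&=\tfrac12\log(b\nu)+\tfrac14L_2^2-\tfrac12(\|m\|^2-E_1^2)-I(E_2).\end{aligned} \tag{3}$$
Here $\|m\|$ is the Euclidean tensor norm, and $I=\frac12\sinh2\gamma-\gamma\ge0$ for $pE=2\kappa\cosh\gamma$. We call the parameters **admissible** if
$$E_2>E_{\rm th},\qquad z_2<\kappa\chi_2,\qquad \Sigma_1\ge0,\qquad\Sigma_2\ge0. \tag{4}$$
The second condition says that $s_2$ is typically a saddle; see (14). So (4) is the entire region of saddles considered in [4].

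Below, a statement holds *with high probability* if it fails with probability at most $e^{-cN}$ for large $N$. Convergence of random quantities is meant in this sense, at each fixed tolerance.

### 2.2 The two minima joined by a saddle

Let $\Pi$ be the orthogonal projection on $S=\mathrm{span}(s_1^{\otimes b},s_2^{\otimes b})$, and set
$$g(a,a')=\langle\Pi a^{\otimes b},a'^{\otimes b}\rangle=\beta_1y_1'^{\,b}+\beta_2y_2'^{\,b},\qquad g(a)=g(a,a).$$
For a unit vector $e\in V$, write $m=m(e)$ and $g=g(e)$. Define successively $Y$, $\chi$, $r$ and $F$ by
$$\begin{gathered}Y=\frac{2}{pm+\sqrt{p^2m^2-4\kappa^2g}},\qquad \chi^2(1-p\chi^2)^{p-2}=Y^2(1-pgY^2)^{p-2},\\ r=\Big(\frac{1-p\chi^2}{1-pgY^2}\Big)^{1/2},\qquad pF(e)=\frac1\chi+\kappa^2\chi .\end{gathered} \tag{5}$$
The domain $\mathcal D$ of $F$ consists of the directions where $pm>2\kappa\sqrt g$ and a root $\chi\in(0,1/\kappa)$ exists. Such a root is unique.

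**Theorem 1.** *Let $p\ge3$ and let the parameters be admissible. With high probability, $s_2$ has index one, one branch of its unstable manifold converges to $s_1$, and the other converges to a nondegenerate local minimum $s_3$ of the energy.*

*Let $e_3$ be the first critical point of $F$ met when moving from $s_2$ away from $s_1$. The depth of $s_3$ converges to $F(e_3)>E_2$. Its overlaps with the $s_i$ converge to $q_{i3}=r(e_3)\,e_3\cdot s_i$, and*
$$0<q_{13}<q\,q_{23}.$$

### 2.3 The two-time function

Parametrize the unstable manifold as $\sigma_N(u)$, $u\in\mathbb R$, so that $\sigma_N(0)=s_2$, $|\sigma_N'(0)|=1$, and the flow acts by $u\mapsto ue^{\lambda_Nt}$. Here $\lambda_N$ is the unstable eigenvalue. We orient the curve so that $u<0$ leads to $s_1$. The instanton is this curve, traversed from $u=-\infty$ to $u=+\infty$.

**Theorem 2.** *Under the same hypotheses, $\lambda_N$ converges to some $\lambda>0$. The correlation $\sigma_N(u)\cdot\sigma_N(v)$ converges to a deterministic function $C(u,v)$, uniformly on $\mathbb R^2$. The projection of $\sigma_N(u)$ on $V$ converges uniformly to a deterministic $a(u)$. There is a response function $G(u,v)$, defined for $0<v/u\le1$ with $G(u,u)=1$, such that*
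$$\lambda u\,\partial_ua=\nabla m(a)-\mu a+\int_0^uG(u,u')\big[\kappa^2C(u,u')^{p-2}a(u')-p\nabla_1g(a(u),a(u'))\big], \tag{6}$$
$$\lambda u\,\partial_uG(u,v)=-\mu\,G(u,v)+\kappa^2\int_v^uG(u,u')\,C(u,u')^{p-2}\,G(u',v), \tag{7}$$
$$C(u,v)=a(u)\cdot a(v)+p\int_0^u\!\!\int_0^vG(u,u')G(v,v')\big[C(u',v')^b-g(a(u'),a(v'))\big]. \tag{8}$$
*Each integral runs over the interval between its limits, with the positive time measure $du'/(\lambda|u'|)$. The multiplier $\mu(u)$ is $p$ times the limiting depth.*

*Equation (8) holds for all signs of $u$ and $v$. Given $a$ and $G$, it has a unique solution bounded by one. Iterating it, with values clipped to $[-1,1]$, converges geometrically with ratio $\kappa^2\chi_2^2<1$.*

The functions $a$ and $G$ involve one branch at a time. The missing sector $u<0<v$ is therefore fixed exactly by the two separate descents.

## 3 A deterministic landscape at infinite N

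### 3.1 Construction

Define nested finite-dimensional Euclidean spaces by
$$\mathcal H_0=V,\qquad\mathcal H_{k+1}=V\oplus(\mathrm{Sym}^b\mathcal H_k\ominus S).$$
Let $\mathcal H=V\oplus W$ be the completion of their union, so that $W=\mathrm{Sym}^b\mathcal H\ominus S$. For $x=a+w$, with $a\in V$ and $w\in W$, set
$$\Phi(x)=\sqrt p\,(1-\Pi)x^{\otimes b}\in W,\qquad H(x)=m(a)+w\cdot\Phi(x).$$
Then $H$ is a continuous homogeneous polynomial of degree $p$. If $P_k$ denotes the projection on $\mathcal H_k$,
$$P_{k+1}\Phi(x)=\Phi(P_kx),\qquad \Phi(x)\cdot\Phi(x')=p(x\cdot x')^b-p\,g(a,a'). \tag{9}$$

**Lemma 1.** *For each $k$ there is a random isometry $T:\mathcal H_{k+1}\to\mathbb R^N$, equal to the identity on $V$, such that $\nabla h\circ T-T\nabla H\to0$ as a polynomial map on $\mathcal H_k$.*

*Let $x\in\mathcal H_k$ be a unit vector, and let $z>2\kappa$ lie outside the spectrum of $\nabla^2H(x)$ on $x^\perp$. With high probability, this operator and $\nabla^2h(Tx)$ on $(Tx)^\perp$ have the same finite number of eigenvalues above $z$.*

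The proof is in Appendix A. It uses Bolthausen's method of successive Gaussian conditioning [13]. The construction is a tensor analogue of the tridiagonalization of Gaussian matrices [14], and is close in spirit to tree expansions of iterative algorithms [15].

### 3.2 Reduction to one angle

For $\chi>0$, put
$$\zeta=w-\chi\Phi(x),\qquad\mathcal E_\chi(a)=m(a)-\frac{|a|^2}{2\chi}-\frac{\chi p}{2}g(a).$$
Completing the square gives
$$H(x)=\mathcal E_\chi(a)+\frac{|x|^2}{2\chi}+\frac{\chi p}{2}|x|^{2b}-\frac{|\zeta|^2}{2\chi}. \tag{10}$$
For $|x|=1$ and $\chi=\chi(E)$, it follows that
$$\nabla H-pEx=\nabla\mathcal E_\chi(a)-\chi^{-1}\big(\zeta-\chi D\Phi(x)^*\zeta\big). \tag{11}$$
The next lemma excludes aging below the threshold energy.

**Lemma 2.** *Let $E>E_{\rm th}$ and $\chi=\chi(E)$. If $|x_n|=1$ and the $W$-component of $\nabla H(x_n)-pEx_n$ tends to zero, then $\zeta_n\to0$ and $(x_n)$ is precompact.*

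*Proof.* We drop the index $n$. Let $Q_k=1-P_k$, $t_k=|Q_kx|$ and $B=\chi D\Phi(x)|_W$. By (9),
$$BQ_k=Q_{k+1}BQ_k,\qquad\|BQ_k\|\le\kappa\chi\sqrt{1+(p-2)t_k^2}. \tag{12}$$
By (11), $\zeta=B^*\zeta+o(1)$. Also, (9) gives $|Q_k\Phi|^2=p[1-(1-t_{k-1}^2)^b]\le\kappa^2t_{k-1}^2$ for $k\ge1$. Hence, uniformly in $k$,
$$|Q_k\zeta|\le\|BQ_k\|\,|Q_{k+1}\zeta|+o(1),\qquad t_k\le\kappa\chi\,t_{k-1}+|Q_k\zeta|.$$

Choose $t_*>0$ with $\kappa\chi\sqrt{1+(p-2)t_*^2}<1$, and an integer $K$ with $(\kappa\chi)^K<t_*$. Let $l$ be the first index with $t_l\le t_*$. The first inequality gives $Q_l\zeta\to0$, and then $Q_k\zeta\to0$ for $k\ge\max(l-K,0)$.

If $l>K$, the second inequality gives $t_{l-1}\le(\kappa\chi)^K+o(1)<t_*$, contradicting the choice of $l$. So $l\le K$ eventually, and $\zeta\to0$. The second inequality now gives $\limsup_n t_k\le(\kappa\chi)^k$. Each $\mathcal H_k$ is finite-dimensional, so the sequence is precompact. ∎

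For a unit vector $e\in V$, the *slice* of $e$ is the set of unit vectors $re+w$ with $r\ge0$ and $w\in W$.

**Proposition 3.** *The supremum of $H$ on the slice exceeds $E_{\rm th}$ if and only if $e\in\mathcal D$. It then equals $F(e)$, and is attained at a unique point $x(e)=r(e)e+w$, which is smooth in $e$. The Hessian along the slice is strictly negative there.*

*Proof.* Suppose the supremum is $E>E_{\rm th}$. Adding a vector of $W$ and normalizing preserves the slice, so a maximizing sequence satisfies the hypothesis of Lemma 2. Hence there is a maximizer, and it has $\zeta=0$. Taking norms gives
$$1-r^2=p\chi^2(1-r^{2b}g).$$
Since $p\chi^2<1$, we have $r>0$. By (11), stationarity in $r$ then reads $pm=1/Y+\kappa^2gY$, with $Y=\chi r^{p-2}$. As $\kappa^2gY^2<1$, these relations are exactly (5). The maximizer is unique, because $P_{k+1}x=a+\chi\Phi(P_kx)$ determines $x$ from $(a,\chi)$.

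Conversely, let $e\in\mathcal D$, and put $c=p\chi^2$ and $\tilde c=pgY^2$. Both are below $1/b$, where $c(1-c)^{p-2}$ is increasing. Since $g\le1$, (5) gives $\tilde c\le c$, and so $r\le1$. Start from $x_0=re$ and iterate $x_{k+1}=re+\chi\Phi(x_k)$. The increments are orthogonal, and
$$|x_{k+1}|^2=1-c\,(1-|x_k|^{2b}).$$
So $x_k$ converges to a unit vector with $\zeta=0$. By (11) and Euler's identity, its depth is $F(e)>E_{\rm th}$.

By (12), the spectral radius of $B$ is at most $\kappa\chi$. Thus $1-B$ is invertible, and smoothness follows from the implicit function theorem.

By (10), the Hessian along the slice is
$$\chi^{-1}\big[(p-2)(1-b\tilde c)\,\delta r^2-|\delta\zeta|^2\big].$$
If $w=0$, then $\delta r=0$. Otherwise $w\cdot\delta\zeta=-r(1-b\tilde c)\,\delta r$, so that
$$|\delta\zeta|^2\ge\frac{(1-c)(1-b\tilde c)^2}{c-\tilde c}\,\delta r^2 .$$
The second term of the Hessian strictly dominates the first, because
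$$(1-c)(1-b\tilde c)-(p-2)(c-\tilde c)=(1-bc)(1-\tilde c)>0.$$
Finally, $\delta\zeta$ controls the whole tangent vector, since $1-B$ is invertible. ∎

The critical points of $H$ deeper than $E_{\rm th}$ are therefore the points $x(e)$ with $F'(e)=0$, where the prime is the angular derivative. At such a point, $F''$ is the Schur complement of the slice Hessian.

By (11),
$$F'=r\,\nabla\mathcal E_\chi(re)\cdot e'=r^p\big(m'-\tfrac p2Yg'\big).$$
Now hold $\chi$ fixed, and follow the radial critical point $r=(Y/\chi)^{1/(p-2)}$ of $\mathcal E_\chi$. The angular derivative of $\mathcal E_\chi$ along it has the same expression. The radial second derivative is $(p-2)(1-b\tilde c)/\chi>0$. Hence, at a critical point, $F''$ has the sign of $\det\nabla^2\mathcal E_\chi$.

## 4 Which minima does the saddle connect?

### 4.1 Two equations for the critical points

We evaluate the overlaps $y_i$ at $a=r(e)e$, and define
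$$\xi_i=\kappa\chi\,y_i^{p-2},\qquad\omega_i=\kappa\chi\nu\sum_{k=0}^{p-2}y_i^k(qy_j)^{p-2-k}.$$
Then $|\xi_i|<1$ and $\kappa\chi\beta_i=\alpha_i\omega_i$. Using (2), the gradient of $\mathcal E_\chi$ factorizes:
$$\chi\,\partial_{y_i}\mathcal E_\chi=\alpha_if_i,\qquad f_i=\omega_i(z_i-\xi_i)+Rz_j\xi_i-1. \tag{13}$$
Apart from $\pm s_1$ and $\pm s_2$, the critical points of $F$ thus satisfy $f_1=f_2=0$.

At $e=s_i$ we have $r=1$, $\alpha_j=f_i=0$, $\xi_i=\kappa\chi_i$, $\xi_j=q^{p-2}\xi_i$ and $\omega_j=R\xi_i$. This gives
$$F''(s_i)=f_j/\chi_i=\kappa(1-Rq^{p-2})(\kappa\chi_i-z_i). \tag{14}$$
Since $Rz_1+z_2=\kappa\chi_2+1/(\kappa\chi_2)$, the condition $z_2<\kappa\chi_2$ implies
$$z_2<1,\qquad Rz_1>2-z_2>1,\qquad Rz_1z_2<1. \tag{15}$$
In particular $z_1>1>z_2$, so $E_1>E_2$. By (14), $s_1$ is a nondegenerate maximum of $F$ and $s_2$ is a nondegenerate minimum.

### 4.2 Absence of intermediate traps

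**Proposition 4.** *Each of the two arcs of $\{F>E_2\}$ adjacent to $s_2$ contains exactly one critical point, which is a nondegenerate maximum. One of these points is $s_1$. The other satisfies $0<y_1<qy_2$.*

*Proof.* We first consider a solution of $f_1=f_2=0$ with $y_1,y_2>0$.

**Step 1: the solution lies beyond the saddle.** If $\omega_1\ge R$, then (15) gives
$$f_1+1\ge Rz_1-R\xi_1(1-z_2)>1.$$
So $\omega_1<R$. The ratio $\omega_2/\omega_1$ increases with $y_2/y_1$, and equals $1/R$ when $y_1=qy_2$. Hence $\omega_2<1$ if $y_1\ge qy_2$. If $y_1<qy_2$, we have directly $\omega_2<\xi_2<1$.

Put $d_i=Rz_i-\omega_j$ and $D=R-\omega_1\omega_2$. The bounds just obtained give $D>0$ and $d_1>0$. The equation $f_1=0$ can be written as
$$Rz_1z_2=1+d_2(z_1-\xi_1),$$
so $d_2<0$ by (15).

Now let
$$v_i=\frac{y_i}{qy_j},\qquad A(v)=\frac1b\sum_{k=0}^{p-2}v^k,\qquad A_i=A(v_i).$$
Then $\omega_i=R\xi_jA_i$, and $A_1A_2\ge(v_1v_2)^{(p-2)/2}>1$. The equations $f_i=0$ read $\omega_id_i+R\xi_id_j=D$. Solving this linear system gives
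$$\xi_id_j=K(A_i-1),\qquad K=\frac{D}{R(A_1A_2-1)}>0. \tag{16}$$
Therefore $A_1<1<A_2$, and in particular $y_1<qy_2$.

**Step 2: it is a nondegenerate maximum.** Let $M$ be the Hessian of $\chi\mathcal E_\chi$ in the variables $\log y_i$. By (13) and $f_i=0$, its row sums are
$$\rho_i=(p-2)\,\alpha_iy_i\,(1-\omega_i\xi_i),\qquad\rho_1<0<\rho_2 .$$
Let $\theta(v)$ be the mean of $1-k/(p-2)$ under the weights $v^k$, $0\le k\le p-2$, and put $\theta_i=\theta(v_i)$. Then $y_j\partial_{y_j}\omega_i=(p-2)\theta_i\omega_i$. Also $\omega_i(z_i-\xi_i)=1-\omega_i\xi_i-\xi_id_j$. With (16), this gives
$$\frac{M_{12}}{\rho_i}=\theta_i-\frac{K\theta_i(A_i-1)}{1-\omega_i\xi_i}.$$
Write $\psi=\theta\,|A-1|$. Since $\det M=\rho_1\rho_2-M_{12}(\rho_1+\rho_2)$, we obtain
$$\frac{\det M}{\rho_1\rho_2}=1-\theta_1-\theta_2+K\Big[\frac{\psi(v_2)}{1-\omega_2\xi_2}-\frac{\psi(v_1)}{1-\omega_1\xi_1}\Big]. \tag{17}$$

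We show that the right side is positive. The function $\theta$ is decreasing and satisfies $\theta(v)+\theta(1/v)=1$. Since $v_2>1/v_1>1$, we have $\theta_1+\theta_2<1$. Moreover $\omega_1\xi_1<\omega_2\xi_2$, because $A_1<A_2$. It remains to show that $\psi(v_2)\ge\psi(v_1)$.

Summing the geometric series,
$$\psi(v)=\frac{(A-1)^2}{(p-2)\,|v-1|\,A}.$$
For $v>1$ this is increasing, as both $(A-1)/(v-1)$ and $(A-1)/A$ are. For $v=e^{2t}>1$, the inequality $\psi(v)\ge\psi(1/v)$ is equivalent to
$$A(v)\,(1+v^{1-b/2})\ge1+v^{b/2}.$$
This simplifies to $\sinh((b-1)t)\ge(b-1)\sinh t$, which holds. Thus $\psi(v_2)\ge\psi(1/v_1)\ge\psi(v_1)$. So $\det M<0$, and $F''<0$.

**Step 3: conclusion.** Appendix B shows that one of two alternatives holds.

- (a) Both edges of the quadrant $y_1,y_2>0$ lie outside $\mathcal D$.
- (b) No critical point with $F>E_2$ has $y_1y_2\le0$, nor, for odd $p$, $y_1,y_2<0$. Moreover, if $F>E_2$ at the edge $y_1=0<y_2$, then $f_1<0$ there.

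For even $p$ we have $F(-e)=F(e)$. So in both cases, every critical point in the two arcs is a nondegenerate maximum. The arcs are distinct, since neither contains $-s_2$. Each contains a maximum, and two maxima would enclose a minimum, so each contains exactly one critical point.

By Step 1, $F$ increases all the way from $s_2$ to $s_1$. On the other side, the maximum comes before the edge $y_1=0$. Indeed, if the arc reaches that edge, then $\alpha_1f_1>0$ there, so $F$ is already decreasing. ∎

## 5 The exact shape of the instanton

### 5.1 The limiting curve

By Proposition 3 and (14), the flow $\dot x=\nabla H-pHx$ has one unstable eigenvalue $\lambda$ at $s_2$, and the rest of the spectrum is strictly negative. Let $\sigma(u)=a(u)+w(u)$ be its unstable curve, parametrized as in Section 2.3 (see Appendix C). Set $C(u,v)=\sigma(u)\cdot\sigma(v)$ and $\mu=pH(\sigma)$.

For $u\ne0$ we have $H(\sigma(u))>E_2$. By Proposition 3, $a(u)\neq0$ and its direction stays in $\{F>E_2\}$. The vector $\sigma'(0)$ does not lie in $W$, where the Hessian is negative. So the two branches lie in different arcs.

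Along each branch the spherical gradient tends to zero, since it is Lipschitz and square integrable in time. Lemma 2 makes the branch precompact, and Proposition 4 leaves only one possible limit point. Hence
$$\sigma(-\infty)=s_1,\qquad\sigma(+\infty)=x(e_3).$$
Appendix C transfers this to finite $N$. That proves Theorem 1 and the convergence statements of Theorem 2.

### 5.2 Equations in all time sectors

Define $G$ on each branch by the Volterra equation (7). We have $\mu\ge pE_2$ and $|C|\le1$. Picard iteration therefore bounds $|G|$ by the solution with $\mu=pE_2$ and $C=1$. By Laplace transform, the time integral of that solution is $\chi_2$. Thus
$$\int_0^u|G(u,u')|\le\chi_2. \tag{18}$$

We claim that
$$w(u)=\int_0^uG(u,u')\,\Phi(\sigma(u')). \tag{19}$$
The flow reads $\dot x=\nabla m+\Phi+D\Phi^*w-\mu x$, and (9) gives
$$D\Phi(x)^*\Phi(x')=\kappa^2(x\cdot x')^{p-2}x'-p\nabla_1g(a,a'). \tag{20}$$
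Let $d$ be the difference of the two sides of (19), and let $P_W$ be the projection on $W$. By (7) and (20),
$$\dot d=-\mu d+P_WD\Phi^*d+\kappa^2\int_0^uG(u,u')\,C(u,u')^{p-2}\,d(u').$$
The function $d$ is bounded. As $u\to0$, $\|D\Phi|_W\|\to\kappa$, and $\kappa+\kappa^2\chi_2<pE_2$ by (1). Integrating from time $-\infty$ shows that $d=0$ for small $|u|$. Gronwall's inequality then gives $d=0$ on the whole branch.

Projecting the flow on $V$ and using (19) and (20) gives (6). Both branches lie in the same space $\mathcal H$, so we may take the scalar product of (19) at any $u$ and $v$. By (9), this is (8).

By (18), the right side of (8) is Lipschitz in $C$, for the supremum norm on functions bounded by one, with constant $pb\chi_2^2<1$. This completes the proof of Theorem 2. ∎

### 5.3 Comparison with the earlier construction

The interpolation of [4] keeps constant the cosine between the components of $\sigma(u)$ and $\sigma(v)$ orthogonal to $s_2$, for $u<0<v$. This is never exact. The cosine tends to $-1$ as $u,v\to0$. At the endpoints it is strictly larger, because $e_3^{\otimes b}\notin S$ implies $x(e_3)\notin V$. In the example of [4], its endpoint value is about $-0.51$.

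There is also a small difference in the one-branch equations. In (6), the memory terms mixing the two overlaps have the form $y_i(t)^{p-2}y_j(t')^{p-1}$. In the equations printed in [4], half of each such term appears as $y_j(t)^{p-2}y_i(t')^{p-2}y_j(t')$. The two forms agree at constant overlaps, so the stationary solutions of [4] are unaffected.

## 6 Conclusion

The connections proposed in [4] hold for all $p\ge3$ and all admissible parameters. Descent from a typical nearby saddle neither ages nor meets an intermediate trap. The new minimum is always farther from the reference one than the saddle is, but remains positively correlated with it. The whole instanton is a single deterministic curve, whose two-time function obeys (6)–(8).

These results concern one jump, in the annealed Kac–Rice ensemble used in [4]. We have not proved the equivalence with the quenched ensemble, which was obtained with replicas in [3]. Nor have we determined the best sequence of jumps for full relaxation.

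## Appendix A. Proof of Lemma 1

We first work under the Gaussian conditional law, without the determinants. By the standard bound on Gaussian tensor norms, all derivatives of $h$ are $O(1)$ on the unit ball with high probability.

**The isometry.** On $V$ we have $h=m+o(1)$, and $J(U,\cdot)\in V$ for $U\in S$. Suppose that $T$ has been built on $\mathcal H_k$, with $h\circ T\to H$ there, and put $\mathcal L_k=T\mathcal H_k$. At this stage, only components of $J$ with at most one index orthogonal to $\mathcal L_{k-1}$ have been revealed.

Let $(U_l)$ be an orthonormal basis of the next layer
$$\mathcal H_{k+1}\ominus\mathcal H_k=\mathrm{Sym}^b\mathcal H_k\ominus\mathrm{Sym}^b\mathcal H_{k-1},$$
with $S$ in place of the last space when $k=0$. The vectors $\sqrt p\,J(T^{\otimes b}U_l,\cdot)$, projected on $\mathcal L_k^\perp$, involve only unrevealed components. They are independent Gaussian vectors with covariance $1/N$, hence asymptotically orthonormal. Orthonormalize them to define $TU_l$, and also reveal $J$ on $\mathrm{Sym}^p\mathcal L_k$.

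Take $x\in\mathcal H_k$ and $n$ in the new layer. The term of $h(Tx+Tn)$ linear in $n$ tends to $n\cdot\Phi(x)$. The higher terms involve finitely many unrevealed Gaussians of variance $O(1/N)$, and vanish. By (9), $H(x+n)=H(x)+n\cdot\Phi(x)$. So $h\circ T\to H$ on $\mathcal H_{k+1}$. Since $\nabla h(\mathcal L_k)\subset\mathcal L_{k+1}$ and $\nabla H(\mathcal H_k)\subset\mathcal H_{k+1}$, the first claim follows.

**The spectrum.** The block of $\nabla^2h(Tx)$ on $\mathcal L_k^\perp$ is a GOE matrix with edge $2\kappa$, independent of everything revealed. Its resolvent at $z$, compressed to the new layer, tends to $\chi(z/p)$ times the identity.

The block of $\nabla^2H(x)$ on $\mathcal H_k^\perp$ is $\kappa(\ell+\ell^*)$. Here $\ell=D\Phi(x)/\kappa$ is an isometry whose range is orthogonal to $\mathcal H_{k+1}$. Orthonormal vectors of the layer therefore generate orthogonal half-line chains, each with semicircular spectral measure. The compressed resolvent is again $\chi(z/p)$ times the identity.

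The two Schur complements on $\mathcal H_k\cap x^\perp$ thus have the same invertible limit. Their signatures give the same eigenvalue counts.

**The determinant weight.** Call this weight $\Delta$. By Proposition 3, (14) and the previous step, both spherical Hessians have spectrum bounded away from zero with high probability. So $N^{-1}\log\Delta\to\Omega$, the sum of the two semicircle integrals of $\log|t-pE_i|$.

For an upper bound, replace $\log|t|$ by $\frac12\log(t^2+\eta^2)$. The resulting traces are $O(1/\eta)$-Lipschitz functions of standard Gaussians. Concentration, followed by $\eta\to0$, gives $\mathbb E\Delta^2\le e^{2N\Omega+o(N)}$. Hence $\mathbb E\Delta^2\le e^{o(N)}(\mathbb E\Delta)^2$. By Cauchy–Schwarz, exponentially rare events remain exponentially rare after weighting. ∎

## Appendix B. Directions outside the positive quadrant

Put $\tau=-\log q$. Then
$$\frac1R=\frac1b\sum_{k=0}^{p-2}\cosh\big((p-2-2k)\tau\big)\ge1+\frac{p(p-2)}6\tau^2 .$$
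The condition $\Sigma_1\ge0$ gives
$$L_1^2\le\frac{2p}{p-2}\log b. \tag{21}$$
On the other hand,
$$L_1-R-1/R=(L_2-2)/R+(1-z_2)(1/R-R)>0.$$
For $q\le1/2$ we have $1/R\ge2(2^b-2^{-b})/(3b)$, and $(R+1/R)^2$ then exceeds the right side of (21). The comparisons are $4.20>4.16$ for $p=3$ and $5.38>4.40$ for $p=4$. For $p\ge5$, already $R^{-2}>\frac{10}3\log b$. Hence $q>1/2$.

### B.1 The case $z_2<0$

Here $1/R<L_1/2$. So $\tau^2<3\eta$, where $\eta=(L_1-2)/(p(p-2))$.

Suppose $p\ge6$. Then (21) gives $\eta<0.01$ and $\eta L_1<0.025$. We also have $|z_2|\le(L_1-2)/(1/R-1)\le6\eta/\tau^2$. At the edge $y_j=0<y_i$, (2) gives
$$\frac{pm}\kappa=(1-q^2)^{\frac{p-2}2}(\nu z_i+Rz_j)\le4\tau^2(L_1+|z_2|)\le12\eta L_1+24\eta<1 .$$
In $\mathcal D$, however, $pm\ge1/Y>\kappa$. So alternative (a) holds.

Suppose $p\le5$. We show that $z_2<0$ is then not admissible. Write $y_2=qy_1+\sqrt{1-q^2}\,y_\perp$. By (2), the coefficient of $y_1^{p-2-n}y_\perp^{n+1}$ in $\partial m/\partial y_\perp$ is
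$$\kappa\binom{p-2}{n}q^{p-2-n}(1-q^2)^{n/2}\Big[L_2+z_2\Big(\frac{b\nu}{n+1}-1\Big)\Big].$$
The monomial $y_1^{p-k}y_\perp^k$ has squared norm $1/\binom pk$. Taking $n$ binomial with parameters $(p-2,\,1-q^2)$, we get
$$\|m\|^2-E_1^2=\mathbb E\,\frac{n+1}{n+2}\Big[L_2+z_2\Big(\frac{b\nu}{n+1}-1\Big)\Big]^2,\qquad\mathbb E\frac1{n+1}=\frac1{b\nu}.$$
The cross term is $2L_2z_2$ times the covariance of an increasing and a decreasing function of $n$, so it is nonnegative. Put $\vartheta=\mathbb E\frac n{n+1}=1-\frac1{b\nu}>0$. From (3) and $L_2>2$,
$$2\Sigma_2\le\log(b\nu)-2\,\mathbb E\frac n{n+2}\le-\log(1-\vartheta)-\frac43\vartheta .$$
For $p=3,4,5$, (21) and $\tau^2<3\eta$ give $(p-2)\tau<0.52$. Hence $b\nu=Re^{(p-2)\tau}<1.7$ and $\vartheta<0.42$. The last bound is convex in $\vartheta$, vanishes at $0$, and is negative at $0.42$. So $\Sigma_2<0$, contrary to (4).

### B.2 The case $z_2\ge0$

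We prove alternative (b). Take a direction with $F>E_2$. Then $\chi<\chi_2$, and so
$$\kappa\chi(z_2+Rz_1)<2.$$
If $y_1y_2\le0$, the bound $|a|\le1$ reads $y_1^2+y_2^2+2q|y_1y_2|\le1-q^2$. It gives $y_i^2\le3/4$ and $q^2y_i^2\le1/4$. The sums defining the $\omega_i$ alternate, so
$$|\omega_i|\le\kappa\chi\nu\max(|y_i|,q|y_j|)^{p-2}.$$
We show that $f_1<0$ or $f_2<0$ in each of the following cases.

1. *Odd $p$, and $y_2\le0$.* For either sign of $y_1$ we have $\xi_2\le0$ and $\omega_2<1$. So $f_2+1=\omega_2z_2+\xi_2(Rz_1-\omega_2)<1$.

2. *Odd $p$, $y_2>0$ and $y_1\le-qy_2$.* Here $\omega_1\le0$ and $\xi_1\le0$, so $f_1\le-1$.

3. *Even $p$, $y_1y_2\le0$ and $|y_1|\ge q|y_2|$.* Here $y_2^2\le(1-q^2)/(1+3q^2)\le3/7$. So $\omega_2$ and $\xi_2$ lie in $[0,\frac37\kappa\chi]$, and $f_2+1<6/7$.

4. *$y_1y_2\le0$ and $|y_1|\le q|y_2|$, with $y_2>0$ if $p$ is odd.* Write $f_1+1=\omega_1z_1+\xi_1(Rz_2-\omega_1)$, and note that $|\omega_1|\le\kappa\chi R|y_2|^{p-2}/b$. For $p\ge4$, the two terms are at most $1/2$ and $1/3$. For $p=3$, the first is at most $\sqrt3/2$ and the second at most $|y_1|(qy_2-|y_1|)\le1/16$. In both cases $f_1<0$.

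These cases cover all the directions listed in (b). Case 4 includes the edge $y_1=0<y_2$. For odd $p$, the points $-s_i$ lie outside $\mathcal D$. ∎

## Appendix C. Return to finite N

In a chart at the saddle, both the finite and the infinite flow have the form $\dot x=\mathsf Ax+\mathcal N(x)$. The operator $\mathsf A$ is self-adjoint, with top eigenvalue $\lambda>0$ and unit eigenvector $n$. The remainder satisfies $\|D\mathcal N(x)\|=O(|x|)$. For $|u|e^{\lambda t}\le u_0$, with $u_0$ small, the equation
$$x(t)=ue^{\lambda t}n+\int_{-\infty}^te^{\mathsf A(t-t')}\mathcal N(x(t'))\,dt'$$
is a contraction on curves within $O(u^2e^{2\lambda t})$ of its first term. This constructs the unstable curve $s_2+un+O(u^2)$, with constants independent of the dimension. The flow extends it to all $u$.

The closure of $\sigma(\mathbb R)$ is compact, so $P_k\sigma\to\sigma$ uniformly. Let $\tilde\sigma$ be the normalization of $TP_k\sigma$. In the limit $N\to\infty$ followed by $k\to\infty$, Lemma 1 gives three facts.

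- The curve $\tilde\sigma$ solves the finite-$N$ flow up to a vanishing error.
- The point $s_2$ has index one and $\lambda_N\to\lambda$. By the spectral gap, $\sigma_N'(0)-TP_k\sigma'(0)\to0$ for one choice of orientation.
- The spherical Hessian of $h$ is uniformly negative on balls of fixed radius around $\tilde\sigma(\pm\infty)$, and the gradient at their centers tends to zero. Each ball thus contains a unique critical point, which is attracting and asymptotically at the center. The first is $s_1$, and we call the second $s_3$.

For $|u|\le u_1\ll u_0$, the curves $\sigma_N$ and $\tilde\sigma$ differ by $O(u_1^2)+o(1)$. For $|u|\le u_0$, trajectories separate at a rate at most $\lambda+O(|u|)+o(1)$. So at $|u|=u_0$ the difference is $O(u_1)+o(1)$. Gronwall's inequality extends this bound to any fixed range $|u|\le U$.

Choose $U$ so that, for $|u|\ge U$, the curve $\sigma(u)$ is within a given small tolerance of its endpoints. Then choose $u_1$, then $k$, and finally let $N\to\infty$. At $|u|=U$ the finite-$N$ branches lie well inside the two balls. From then on their distances to $s_1$ and $s_3$ decrease to zero. This identifies the endpoints and gives uniform convergence on all of $\mathbb R$. ∎
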